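\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{re}{Remark}
\newtheorem{df}{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\ee}{\mathbf e}

\begin{document}

\begin{center}
{\large\bf INTERMEDIATE EFFICIENCY BY ELEMENTARY ARGUMENTS\\[2pt]
WITH AN APPLICATION TO\\[2pt]
A WEIGHTED TWO-SAMPLE STATISTIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent{\bf Abstract.}
Inglot, Ledwina and \'Cmiel proved that the pathwise intermediate efficiency of two tests is the limiting ratio of their slopes. They then computed it for a weighted rank test of stochastic dominance with respect to the Kolmogorov--Smirnov test. We give short proofs of both theorems. The first follows from a single comparison lemma. The second needs, in addition, only Stirling's formula for a $2\times2$ table, two textbook inequalities, and an exchange of the smallest and largest observations. No strong approximation or Gaussian process is involved, and the efficiency formula is obtained under weaker rate conditions.

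\medskip
\noindent{\bf Mathematics Subject Classification.} 62G10, 62G20, 60F10.

\medskip
\noindent{\it Key words and phrases.} Hypergeometric distribution, Kallenberg efficiency, moderate deviations, rank test, stochastic dominance.
\end{quotation}

\section{Introduction}

Asymptotic relative efficiency compares two tests through the numbers of observations they need to perform equally well. Pitman's approach keeps the level fixed and Bahadur's keeps the alternative fixed; see van der Vaart (1998), Chapter 14. Kallenberg (1983) let both vary. Inglot, Ledwina and \'Cmiel (2019), henceforth ILC, introduced a pathwise variant of his notion and obtained two principal results. Their Theorem 1, which they call the main theorem, identifies the efficiency with a ratio of slopes. Their Theorem 6 evaluates it for a weighted statistic $\T_N$, originating in Ledwina and Wy{\l}upek (2012), with respect to the one-sided Kolmogorov--Smirnov statistic $\V_N$. We prove both, as Theorems 1 and 2 below. All references to ILC concern the arXiv version.

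The general theorem was applied to goodness-of-fit tests by \'Cmiel, Inglot and Ledwina (2020). Inglot (2019) bypassed it for one particular pair of tests by estimating critical values directly. Ledwina (2026) surveys the weighted two-sample tests and refers to ILC for their efficiency. We know of no other proof of either theorem.

Our proof of Theorem 1 keeps the classical outline, which goes back to Bahadur (cf.\ van der Vaart (1998), Theorem 14.22) and was followed by Kallenberg and by ILC. From ILC we also take the device of completing a subsequence to a full sequence. The gain here is one of economy. One lemma serves both tests, and both bounds on the sample size come from one argument, whether the efficiency is zero, finite or infinite.

For Theorem 2 the method changes. ILC use the Koml\'os--Major--Tusn\'ady approximation, a moderate deviation theorem for rank statistics with smoothed scores, the Darling--Erd\H{o}s theorem, bounds for increments of the Brownian bridge, and the absolute continuity of the law of a Gaussian supremum. Three observations replace these tools. First, factors polynomial in $N$ are harmless, so one estimate of a hypergeometric probability gives the null tails of both statistics. Second, an error of order $\sqrt{\log N}$ is harmless under the alternative, so a union bound suffices there. Third, levels with non-degenerate power can be found without any limit law, because exchanging the two extreme observations can increase $\T_N$ while hardly changing the likelihood.

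The link with $2\times2$ tables appears in Miller and Siegmund (1982). Estimating such probabilities up to polynomial factors is the method of types; cf.\ Hoeffding (1965). The exchange is a switching argument of a kind familiar in combinatorics, although we have not seen it used for this purpose.

Section 2 gives the setting and the general theorem. Section 3 treats the two-sample tests. The proofs are in Appendices A--E and use no result of ILC.

\section{Pathwise intermediate efficiency}

\subsection{Notation and definitions}

For positive sequences, $x_N\ll y_N$ means $x_N/y_N\to0$, $x_N\sim y_N$ means $x_N/y_N\to1$, and $x_N\asymp y_N$ means that the ratio stays between two positive constants.

We observe independent samples of sizes $m=m(N)$ and $n=n(N)$ from $P$ and $Q$, where $m+n=N$ and $\eta_N=m/N\to\eta\in(0,1)$. Put
$$s_N=\sqrt{mn/N},\qquad\text{so that}\quad s_N^2\sim\eta(1-\eta)N.$$
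The null hypothesis is $P\times Q\in\mathbb P_0$. The \emph{tail exponent} of a statistic $\U_N$ is the non-decreasing function
$$\Lambda_N(x)=-\log\sup_{P\times Q\in\mathbb P_0}P^m\times Q^n(\U_N>x).$$
The test at level $e^{-a}$ rejects when $\U_N$ exceeds the critical value
\begin{equation}\label{crit}
u=\inf\{x:\Lambda_N(x)\ge a\}.
\end{equation}

Fix a path of alternatives $P_\vartheta=(1-\vartheta)P_0+\vartheta P_1$, $Q_\vartheta=(1-\vartheta)Q_0+\vartheta Q_1$, $0<\vartheta<1$, with $P_0\times Q_0\in\mathbb P_0$. Write $\Pi_\vartheta^S=P_\vartheta^{m(S)}\times Q_\vartheta^{n(S)}$, and fix a sequence $\theta_N\to0$ in $(0,1)$.

We compare $\U^{(II)}$ with a benchmark $\U^{(I)}$, both at level $\alpha_N$. Let $\beta^{II}(N)$ be the power of $\U_N^{(II)}$ under $\Pi_{\theta_N}^N$, and let $\beta^{I}(N,S)$ be the power of $\U_S^{(I)}$ under $\Pi_{\theta_N}^S$. Denote by $\mathbb L^*$ the set of sequences $\{\alpha_N\}$ for which
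\begin{equation}\label{levels}
1\ll-\log\alpha_N\ll N,\qquad 0<\liminf\beta^{II}(N)\le\limsup\beta^{II}(N)<1.
\end{equation}
Finally, set
$$M(N)=\inf\{M\ge1:\ \beta^I(N,S)\ge\beta^{II}(N)\text{ for all }S\ge M\},$$
where $M$ and $S$ are integers and $\inf\emptyset=\infty$.

\begin{df}
Suppose that $\mathbb L^*$ is nonempty and that $M(N)/N$ has the same limit in $[0,\infty]$ for all $\{\alpha_N\}\in\mathbb L^*$. This limit is the intermediate efficiency of $\U^{(II)}$ with respect to $\U^{(I)}$.
\end{df}

\subsection{Regularity assumptions}

The following are the conditions of ILC, with $x_N>0$ in place of their $w_N\sqrt N$. The constants $c_I,c_{II}$, the function $b_I$ and the sequences $b_N,\gamma_N,\lambda_N$ are positive, and $\rho\in[1,2]$.

\begin{itemize}
\item[(I.1)] $\Lambda_N^{I}(x_N)\sim c_Ix_N^2$ whenever $1\ll x_N^2\ll N$.
\item[(I.2)] $\U_N^{(I)}/(s_Nb_I(\vartheta_N))\to1$ in $\Pi_{\vartheta_N}^N$-probability whenever $\vartheta_N\to0$ and $N\vartheta_N^\rho\to\infty$.
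\item[(II.1)] $\Lambda_N^{II}(x_N)\sim c_{II}x_N^2$ whenever $\gamma_N\ll x_N^2\ll\lambda_N$.
\item[(II.2)] $N\theta_N^\rho\to\infty$, and $\U_N^{(II)}/b_N\to1$ in $\Pi_{\theta_N}^N$-probability.
\end{itemize}
We also allow a substitute for (I.1), which is easier to check.
\begin{itemize}
\item[(I.1$'$)] $\Lambda_N^{I}(x_N)\sim c_Ix_N^2$ whenever $\log N\ll x_N^2\ll N$. Moreover, $\log N\ll Nb_I(\theta_N)^2\ll N$.
\end{itemize}

\subsection{The efficiency as a ratio of slopes}

\begin{thm}
Assume (I.2), (II.1), (II.2), and either (I.1) or (I.1$'$). Suppose that some $\{\alpha_N^0\}\in\mathbb L^*$ satisfies $\gamma_N\ll-\log\alpha_N^0\ll\lambda_N$, and that
\begin{equation}\label{ratio}
\ee_N=\frac{c_{II}\,b_N^2}{c_I\,s_N^2\,b_I(\theta_N)^2}\longrightarrow\ee\in[0,\infty].
\end{equation}
Then $M(N)/N\to\ee$ for every $\{\alpha_N\}\in\mathbb L^*$. Thus the intermediate efficiency exists and equals $\ee$.
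\end{thm}

\begin{re}
With (I.1), this is Theorem 1 of ILC. The positivity of $b_I$ is tacit in their (I.2); it is used in their proof and stated in their Lemma 2.
\end{re}

\section{The efficiency of a weighted test for stochastic dominance}

\subsection{The testing problem and the alternatives}

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ have continuous distribution functions $F$ and $G$. The null hypothesis is $F\ge G$. Fix continuous $F_1,G_1$ with $G_1(z)>F_1(z)$ for some $z$, put $J=\eta F_1+(1-\eta)G_1$, and consider the path
$$F_\vartheta=(1-\vartheta)J+\vartheta F_1,\qquad G_\vartheta=(1-\vartheta)J+\vartheta G_1.$$
For $0<t<1$ define
$$A(t)=(G_1-F_1)(J^{-1}(t)),\qquad A^*(t)=\frac{A(t)}{\sqrt{t(1-t)}},\qquad\sigma=\sup A.$$
Both $F_1$ and $G_1$ are constant wherever $J$ is, so $G_1-F_1=A\circ J$ and $\sigma>0$. The functions $F_1\circ J^{-1}(t)=t-(1-\eta)A(t)$ and $G_1\circ J^{-1}(t)=t+\eta A(t)$ are non-decreasing, with limits 0 and 1 at the endpoints. Hence $A$ is Lipschitz and vanishes at 0 and 1, and $A^*$ extends continuously to $[0,1]$.

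Applying $J$ to all observations almost surely preserves their ranks. When studying rank statistics along the path, we may therefore assume that
\begin{equation}\label{path}
F_\vartheta(t)=t-\vartheta(1-\eta)A(t),\qquad G_\vartheta(t)=t+\vartheta\eta A(t),\qquad0\le t\le1.
\end{equation}
These distributions have densities which tend to 1 uniformly as $\vartheta\to0$.

\subsection{The test statistics}

Write $s=s_N$. Let $H_k$ be the number of $Y$'s among the $k$ smallest pooled observations, and put
\begin{equation}\label{Bk}
B_k=s\Bigl(\frac{H_k}{n}-\frac{k-H_k}{m}\Bigr)=\frac{H_k-kn/N}{s},\qquad0\le k\le N.
\end{equation}
In terms of the empirical distribution functions $\hat F_m$ and $\hat G_n$, the benchmark is
$$\V_N=s\sup_z\{\hat G_n(z)-\hat F_m(z)\}=\max_kB_k.$$

Take a grid $0<\pi_1<\dots<\pi_\Delta<1$, depending on $N$, with $\Delta=\Delta(N)\le N$. Set
$$v_j=\sqrt{\pi_j(1-\pi_j)},\qquad k_j=\lceil N\pi_j-1/2\rceil,\qquad\delta_N=\min\{\pi_1,1-\pi_\Delta\}.$$
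Note that $|k_j-N\pi_j|\le1/2$ and $v_j^2\ge\delta_N/2$. ILC give rank $r$ the score $[\pi_j-\mathbf 1(r-1/2<N\pi_j)]/v_j$ and define $\mathcal L_j$ as $s$ times the difference between the mean scores of the $Y$'s and of the $X$'s. The indicator equals 1 exactly when $r\le k_j$, so their statistic is
\begin{equation}\label{T}
\T_N=\max_j\{-\mathcal L_j\}=\max_jB_{k_j}/v_j.
\end{equation}

If $F\ge G$, write $X_i=F^{-1}(\xi_i)$ with $\xi_i$ uniform. Replacing $X_i$ by $G^{-1}(\xi_i)\ge X_i$ decreases no $H_k$. For both statistics, the supremum in the tail exponent is thus attained at $F=G$. In that case all rank vectors are equally likely, and we denote the probability by $\Pr_0$.

\subsection{Moderate deviations under the null hypothesis}

\begin{pro}
Let $x_N>0$ and $x_N^2\gg\log N$.
\begin{itemize}
\item[(a)] If $x_N^2\ll N$, then $-\log\Pr_0(\V_N>x_N)\sim2x_N^2$.
\item[(b)] If $x_N^2\ll N\delta_N$, then $-\log\Pr_0(\T_N>x_N)\sim x_N^2/2$.
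\end{itemize}
\end{pro}

\subsection{Behavior under the alternatives}

Put $\mu_N=\max_jA^*(\pi_j)$. Our only rate condition is
\begin{equation}\label{rate}
\log N\ll N\theta_N^2\ll N\delta_N.
\end{equation}

\begin{pro}
(a) For any $\vartheta_N\in(0,1)$, we have $\V_N=s_N\vartheta_N\sigma+O_P(1)$ under $\Pi_{\vartheta_N}^N$.

(b) If \eqref{rate} holds, then $\T_N=s_N\theta_N(\mu_N+o_P(1))$ under $\Pi_{\theta_N}^N$.
\end{pro}

\begin{pro}
Assume \eqref{rate} and let $p=\eta(1-\eta)/15$. For all large $N$ there is a number $u_N$ such that $\Pr_0(\T_N=u_N)>0$ and
$$p\le\Pi_{\theta_N}^N(\T_N>u_N)\le1-p.$$
\end{pro}

\subsection{The efficiency of $\T_N$ with respect to $\V_N$}

\begin{thm}
Assume \eqref{rate}.
\begin{itemize}
\item[(a)] If $\mu_N\to\mu>0$, then $\mathbb L^*$ is nonempty, and the intermediate efficiency of $\T$ with respect to $\V$ exists and equals $e_{\T\V}=\mu^2/(4\sigma^2)$.
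\item[(b)] If the mesh of the partition of $[0,1]$ by the $\pi_j$'s tends to 0, then (a) applies and
\begin{equation}\label{eff}
e_{\T\V}=\frac14\Bigl[\frac{\sup A^*}{\sup A}\Bigr]^2
=\frac14\Biggl[\frac{\sup_{\{0<J<1\}}(G_1-F_1)/\sqrt{J(1-J)}}{\sup\,(G_1-F_1)}\Biggr]^2\ge1.
\end{equation}
The value 1 occurs exactly when $A^*$ attains its maximum at $1/2$.
\end{itemize}
\end{thm}

\begin{re}
Part (b) contains Theorem 6 of ILC. They assume $\delta_N\ge1/(\Delta+1)$, $N\theta_N^2\gg\log^2N$ and $\theta_N^{1-\nu}\Delta\to0$ for some $\nu\in(0,1)$, and these conditions imply \eqref{rate}. Their further assumption $\theta_N(\eta_N-\eta)\sqrt N=O(1)$ is not needed. That only the ends of the grid should affect the rates was anticipated in their Remark 9. The condition $\theta_N^2\ll\delta_N$ has a one-sample counterpart in \'Cmiel, Inglot and Ledwina (2020).
\end{re}

\begin{re}
The mesh condition printed in ILC omits the last gap $1-\pi_\Delta$. It must be read as including that gap. Indeed, for $\pi_j=(j+1)/(2\Delta+2)$, $\Delta\to\infty$ and $A(t)=t^2(1-t)$, part (a) gives $e_{\T\V}=729/1024<1$.
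\end{re}

\begin{re}
On their way, ILC prove Proposition 1(a) in the whole range $1\ll x_N^2\ll N$, and they locate $\T_N$ under the alternative up to $O_P(1)$. We do not recover these auxiliary refinements, and Theorem 2 does not require them.
\end{re}

\bigskip
\begin{center}APPENDICES\end{center}

\subsection*{Appendix A: Proof of Theorem 1}

Given tail exponents $\Lambda_N$ and a constant $c>0$, call a positive sequence $x_N$ \emph{regular} if $\Lambda_N(rx_N)\sim c\,(rx_N)^2$ for every fixed $r>0$. The next lemma compares the location $b_N$ of a statistic with its nominal critical value $d_N$. The null tail need only be known near one of the two.

\begin{lm}
Suppose that $\U_N/b_N\to1$ in probability under a sequence of alternatives, with $b_N>0$. Let $\beta_N$ be the power at level $e^{-a_N}$, and put $d_N=\sqrt{a_N/c}$. If $b_N$ or $d_N$ is regular, then along any subsequence
$$\liminf b_N/d_N>1\ \Longrightarrow\ \beta_N\to1,\qquad\limsup b_N/d_N<1\ \Longrightarrow\ \beta_N\to0.$$
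In particular, if $\beta_N$ stays away from 0 and 1, then $a_N\sim cb_N^2$.
\end{lm}

\begin{proof}
In the first case choose $q>1$ with $b_N\ge q^2d_N$ eventually. Put $z_N=b_N/q$ if $b_N$ is regular, and $z_N=qd_N$ otherwise. Either way $qd_N\le z_N\le b_N/q$, and $\Lambda_N(z_N)\sim cz_N^2\ge q^2a_N$. By \eqref{crit} the critical value is eventually at most $z_N\le b_N/q$, so $\beta_N\to1$.

In the second case choose $q\in(0,1)$ with $b_N\le q^2d_N$ eventually, and define $z_N$ in the same way. The inequalities reverse. Eventually $\Lambda_N(z_N)<a_N$, so the critical value is at least $z_N\ge b_N/q$, and $\beta_N\to0$.
\end{proof}

\noindent{\bf Step 1. The levels.}
Apply Lemma 1 to $\U^{(II)}$ with $c=c_{II}$. For the levels $\alpha_N^0$, the sequence $d_N$ is regular by (II.1). Hence $c_{II}b_N^2\sim-\log\alpha_N^0$, and so $b_N$ is regular too. Now fix any $\{\alpha_N\}\in\mathbb L^*$ and put $a_N=-\log\alpha_N$. The lemma applies again and gives
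\begin{equation}\tag{A.1}
a_N\sim c_{II}b_N^2.
\end{equation}

\noindent{\bf Step 2. The sample sizes.}
Fix $\tau\in(0,\infty)$, $\tau\ne\ee$. We claim that, for all large $N$,
$$
\begin{array}{lll}
\beta^I(N,S)<\beta^{II}(N)&\text{for }S=\lceil\tau N\rceil,&\text{if }\tau<\ee,\\[2pt]
\beta^I(N,S)\ge\beta^{II}(N)&\text{for all }S\ge\tau N,&\text{if }\tau>\ee.
\end{array}
$$
The first line gives $M(N)>\tau N$ and the second gives $M(N)\le\lceil\tau N\rceil$, so the claim proves the theorem.

If the claim fails, there are offending pairs $(N_i,S_i)$ with both coordinates strictly increasing, because $S\ge\tau N$ in both lines. Regard $S$ as the running index. Put $N=N_i$ when $S=S_i$, and $N=S$ for all other $S$. Then $N\to\infty$ and $N=O(S)$. We apply Lemma 1 to $\U_S^{(I)}$ under $\Pi_{\theta_N}^S$, with $c=c_I$ and
$$b'_S=s_Sb_I(\theta_N),\qquad d'_S=\sqrt{a_N/c_I}.$$
Since $\theta_N\to0$ and $S\theta_N^\rho\to\infty$, (I.2) gives $\U_S^{(I)}/b'_S\to1$ in probability. Under (I.1), $d'_S$ is regular because $1\ll a_N\ll S$. Under (I.1$'$), $b'_S$ is regular because $(\log S)/S=O((\log N)/N)$ yields $\log S\ll Sb_I(\theta_N)^2\ll S$. Finally, by (A.1) and \eqref{ratio},
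$$\Bigl(\frac{b'_S}{d'_S}\Bigr)^2\sim\frac{s_S^2}{s_N^2\,\ee_N}\sim\frac{S}{N\ee_N}.$$
Thus $\beta^I(N_i,S_i)$ tends to 0 if $\tau<\ee$, and to 1 if $\tau>\ee$. In view of \eqref{levels}, this contradicts the choice of the pairs. \hfill$\Box$

\subsection*{Appendix B: Proof of Proposition 1}

{\bf Step 1. One table.}
Fix $0<k<N$ and put $t=k/N$. Classify the observations by sample and by whether their rank is at most $k$. The four cells have expected counts $E=\kappa r$, where $\kappa\in\{t,1-t\}$ and $r\in\{m,n\}$. If $x>0$ is a possible value of $B_k$, the event $B_k=x$ fixes the four counts $D=E\pm sx$, and
$$\Pr\nolimits_0(B_k=x)=\frac{k!\,(N-k)!\,m!\,n!}{N!\,\prod D!}.$$
Uniformly in $0\le i\le N$ we have $\log i!=i\log i-i+O(\log N)$, with $0\log0=0$. Hence
$$-\log\Pr\nolimits_0(B_k=x)=\sum D\log(D/E)+O(\log N).$$
By Taylor's formula, $D\log(D/E)=(D-E)+s^2x^2/(2\zeta)$ for some $\zeta>0$ between $D$ and $E$. The terms $D-E$ sum to zero. Since $s^2\le r$, we have $|\zeta-\kappa r|\le sx\le rx/s$. Using $1/m+1/n=1/s^2$, we obtain
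\begin{equation}\tag{B.1}
I_t^+(x)-C\log N\le-\log\Pr\nolimits_0(B_k=x)\le I_t^-(x)+C\log N,
\end{equation}
where $C$ is an absolute constant and
$$I_t^\pm(x)=\frac{x^2}{2}\Bigl(\frac1{t\pm x/s}+\frac1{1-t\pm x/s}\Bigr).$$
The function $I_t^-$, and the upper bound in (B.1), are considered only for $x/s<\min\{t,1-t\}$.

Both functions increase in $x$, and $B_k$ has at most $N$ possible values. Moreover, if $x>0$ and $(x+1/s)/s<\min\{t,1-t\}$, then $B_k$ has a possible value in $(x,x+1/s]$. Indeed, this interval corresponds to an integer value of $H_k$, for which all four counts are positive. So, for every $x>0$ and with a larger $C$,
\begin{equation}\tag{B.2}
I_t^+(x)-C\log N\le-\log\Pr\nolimits_0(B_k>x)\le I_t^-(x+1/s)+C\log N,
\end{equation}
the upper bound being subject to the condition just stated.

\medskip
\noindent{\bf Step 2. The two maxima.}
The probability of a union of at most $N$ events lies between the largest of their probabilities and $N$ times that number. As $x=x_N$ satisfies $x^2\gg\log N$, both this factor and the terms $C\log N$ are negligible.

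(a) Here $x/s\to0$. For every $t$ we have $I_t^+(x)\ge2x^2/(1+2x/s)\sim2x^2$. For $k=\lfloor N/2\rfloor$ we have $I_t^-(x+1/s)\sim2x^2$. Since $B_0=B_N=0$, (B.2) proves (a).

(b) Apply (B.2) with $t_j=k_j/N$ and threshold $xv_j$. Since $1\ll x\ll s\min_jv_j$, we have, uniformly in $j$,
$$xv_j/s=o(v_j^2),\qquad1/s=o(xv_j),\qquad|t_j-\pi_j|=o(v_j^2).$$
As $v_j^2\le\min\{\pi_j,1-\pi_j\}$, the denominators in $I^\pm$ are $\pi_j(1+o(1))$ and $(1-\pi_j)(1+o(1))$. Both bounds in (B.2) are therefore asymptotic, uniformly in $j$, to
$$\frac{x^2v_j^2}{2}\Bigl(\frac1{\pi_j}+\frac1{1-\pi_j}\Bigr)=\frac{x^2}{2}.$$
By \eqref{T}, this proves (b). \hfill$\Box$

\subsection*{Appendix C: Proof of Proposition 2}

We work with \eqref{path} and use two classical inequalities. That of Dvoretzky, Kiefer and Wolfowitz (1956) states that $\Pr(\sqrt m\sup|\hat F_m-F|>z)\le Ce^{-2z^2}$ for $z>0$, with $C$ absolute. That of Bernstein states that a binomial variable $W$ satisfies
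$$\Pr(|W-\mathrm EW|\ge z)\le2\exp\Bigl\{-\frac{z^2}{2(\operatorname{Var}W+z/3)}\Bigr\},\qquad z>0.$$
Put $R(t)=|\hat F_m(t)-F_\vartheta(t)|+|\hat G_n(t)-G_\vartheta(t)|$, so that
\begin{equation}\tag{C.1}
|\hat G_n(t)-\hat F_m(t)-\vartheta A(t)|\le R(t).
\end{equation}

(a) With $\vartheta=\vartheta_N$, (C.1) gives $|\V_N-s\vartheta_N\sigma|\le s\sup R=O_P(1)$.

(b) Take $\vartheta=\theta_N$. Let $K_j=m\hat F_m(\pi_j)+n\hat G_n(\pi_j)$ be the number of observations not exceeding $\pi_j$. Then $B_{K_j}=s(\hat G_n-\hat F_m)(\pi_j)$. By \eqref{path}, $\mathrm EK_j=N\pi_j+N\theta_N(\eta-\eta_N)A(\pi_j)$, so
$$|K_j-k_j|\le NR(\pi_j)+N\theta_N|\eta-\eta_N|\,|A(\pi_j)|+1/2.$$
By \eqref{Bk}, $|B_k-B_l|\le|k-l|/s$. Together with (C.1), this gives
\begin{equation}\tag{C.2}
\Bigl|\frac{B_{k_j}}{v_j}-s\theta_NA^*(\pi_j)\Bigr|\le\Bigl(s+\frac Ns\Bigr)\frac{R(\pi_j)}{v_j}+\frac Ns\,\theta_N|\eta-\eta_N|\sup|A^*|+\frac1{2sv_j}.
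\end{equation}
The last two terms are $o(s\theta_N)$, uniformly in $j$.

For large $N$ both densities are at most 2, so the binomial variables $m\hat F_m(\pi_j)$ and $n\hat G_n(\pi_j)$ have variances at most $4Nv_j^2$. Take $z=4v_j\sqrt{N\log N}$ in Bernstein's inequality. By \eqref{rate}, eventually $z/3\le Nv_j^2$ for all $j$, and the bound is then at most $2N^{-8/5}$. There are at most $2N$ variables, so
$$\max_jR(\pi_j)/v_j=O_P\bigl(\sqrt{(\log N)/N}\bigr).$$
The first term on the right of (C.2), maximized over $j$, is thus $O_P(\sqrt{\log N})=o_P(s\theta_N)$. Now (b) follows from \eqref{T}. \hfill$\Box$

\subsection*{Appendix D: Proof of Proposition 3}

Write $\Pi=\Pi_{\theta_N}^N$. Exchanging two observations affects only two factors of the joint density, and these tend to 1 uniformly. Hence, for large $N$, \emph{the probabilities of two rank vectors which differ by a transposition have ratio at most 2}.

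The $N(N-1)$ events ``observation $i$ is the smallest and observation $l$ is the largest'' partition the rank vectors. Any one of them is carried onto any other by at most two transpositions, so each has probability at least $1/(4N^2)$. Let $\mathbb E$ be the event that the smallest observation is an $X$ and the largest is a $Y$. Then, for large $N$,
$$\Pi(\mathbb E)\ge\frac{mn}{4N^2}\ge3p.$$

On $\mathbb E$, exchange the smallest and the largest observation. This map is injective on rank vectors, and it raises $H_k$ by 1 for every $0<k<N$. Since $N\delta_N\to\infty$, all the $k_j$ lie in this range for large $N$, so $\T_N$ strictly increases. Consequently, for every $u$,
$$3p-\Pi(\T_N<u)\le\Pi\bigl(\mathbb E\cap\{\T_N\ge u\}\bigr)\le2\,\Pi(\T_N>u).$$
Let $u_N$ be the least $u$ with $\Pi(\T_N\le u)\ge p$. Then $\Pi(\T_N>u_N)\le1-p$. Also $\Pi(\T_N<u_N)\le p$, so the last display gives $\Pi(\T_N>u_N)\ge p$. Finally, $u_N$ is the value of $\T_N$ at some rank vector, whence $\Pr_0(\T_N=u_N)>0$. \hfill$\Box$

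\subsection*{Appendix E: Proof of Theorem 2}

(a) Take $\U^{(I)}=\V$ and $\U^{(II)}=\T$. By \eqref{rate} and Propositions 1 and 2, conditions (I.1$'$), (I.2), (II.1) and (II.2) hold with
\begin{gather*}
c_I=2,\qquad b_I(\vartheta)=\vartheta\sigma,\qquad\rho=2,\\
c_{II}=1/2,\qquad b_N=s_N\theta_N\mu,\qquad\gamma_N=\log N,\qquad\lambda_N=N\delta_N.
\end{gather*}
For large $N$ put $\alpha_N^0=\Pr_0(\T_N>u_N)$, with $u_N$ from Proposition 3. Since $u_N$ is an atom of the null law, it is exactly the critical value at this level. The power thus lies in $[p,1-p]$. As $\T_N/b_N\to1$ in probability, this forces $u_N\sim b_N$. Proposition 1(b) then gives
$$-\log\alpha_N^0\sim b_N^2/2\asymp N\theta_N^2.$$
By \eqref{rate}, $\{\alpha_N^0\}\in\mathbb L^*$ and $\gamma_N\ll-\log\alpha_N^0\ll\lambda_N$. The ratio \eqref{ratio} equals $\mu^2/(4\sigma^2)$, and Theorem 1 applies.

(b) Since $A^*$ is continuous on $[0,1]$ and the mesh tends to 0, we have $\mu_N\to\mu=\sup A^*>0$. With $G_1-F_1=A\circ J$, this gives both formulas in \eqref{eff}. Choose $t_0\in(0,1)$ with $A(t_0)=\sigma$. Then
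$$\mu\ge\frac{\sigma}{\sqrt{t_0(1-t_0)}}\ge2\sigma\ge2A(1/2)=A^*(1/2).$$
Hence $e_{\T\V}\ge1$, with equality if $\mu=A^*(1/2)$. Conversely, $\mu=2\sigma$ forces $t_0=1/2$, and then $A^*(1/2)=2\sigma=\mu$. \hfill$\Box$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item \'Cmiel, B., Inglot, T. and Ledwina, T. (2020). Intermediate efficiency of some weighted goodness-of-fit statistics. {\it J. Nonparametr. Stat.} {\bf 32}, 667--703. arXiv:1906.09143.
\item Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. {\it Ann. Math. Statist.} {\bf 27}, 642--669.
\item Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. {\it Ann. Math. Statist.} {\bf 36}, 369--401.
\item Inglot, T. (2019). Intermediate efficiency of tests under heavy-tailed alternatives. arXiv:1902.06622.
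\item Inglot, T., Ledwina, T. and \'Cmiel, B. (2019). Intermediate efficiency in nonparametric testing problems with an application to some weighted statistics. {\it ESAIM Probab. Stat.} {\bf 23}, 697--738. arXiv:1806.02020.
\item Kallenberg, W. C. M. (1983). Intermediate efficiency, theory and examples. {\it Ann. Statist.} {\bf 11}, 170--182.
\item Ledwina, T. (2026). On weighted Kolmogorov--Smirnov-type tests for the two-sample problem. arXiv:2612.05321.
\item Ledwina, T. and Wy{\l}upek, G. (2012). Nonparametric tests for stochastic ordering. {\it TEST} {\bf 21}, 730--756.
\item Miller, R. and Siegmund, D. (1982). Maximally selected chi square statistics. {\it Biometrics} {\bf 38}, 1011--1016.
\item van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge University Press.
\end{list}

\end{document}
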